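\documentclass[oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bo}{\mathbf 0}
\newcommand{\F}{\mathcal F}

\title[Extensions of Voronoi parallelohedra]{An elementary proof of Voronoi's Conjecture for extensions of Voronoi parallelohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a Voronoi parallelohedron and let $I$ be a segment. A.~Magazinov proved that if the Minkowski sum $P+I$ is a parallelohedron, then it is Voronoi in a suitable Euclidean metric. We give a short elementary proof of this theorem and of the reducibility theorems that accompany it.
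\end{abstract}

\maketitle

\section{Introduction}

A {\it parallelohedron} is a convex polytope whose translates form a face-to-face tiling of the Euclidean space $\mathbb E^d$. The study of these polytopes goes back to E.~S.~Fedorov~\cite{Fed}.

\subsection{Notation and general properties}\hspace*{\fill}

Parallelohedra are centrally symmetric, and we always place the center at the origin. We write $\bx\cdot\by$ for the scalar product. Hyperplanes are understood to pass through the origin.

\begin{defn}
A parallelohedron is called {\it Voronoi} if it is the Dirichlet--Voronoi cell
$$\{\bx : 2\,\bx\cdot\bv\le|\bv|^2 \ \text{ for all } \bv\in\Lambda\}$$
of a $d$-dimensional lattice $\Lambda$.
\end{defn}

Our proofs rely on the following two classical properties.

\begin{enumerate}
\item[1.] (H.~Minkowski~\cite{Min}.) The centers of the tiles in the face-to-face tiling by a parallelohedron $P$ form a lattice $\Lambda(P)$. Every facet $F$ of $P$ has a center of symmetry $\frac12\bs(F)$, where $\bs(F)\in\Lambda(P)$.
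\end{enumerate}

The vectors $\bs(F)$ are the {\it facet vectors} of $P$. They form a finite set $\F=-\F$. If $P$ is the Dirichlet--Voronoi cell of $\Lambda$, then $\Lambda(P)=\Lambda$, each $\bs(F)$ is an outer normal to $F$, and the inequalities with $\bv\in\F$ suffice to define $P$.

\begin{enumerate}
\item[2.] (G.~Voronoi~\cite{Vor}; see also \cite[Theorem~2]{CS}.) A nonzero vector $\bs\in\Lambda$ is a facet vector of the Dirichlet--Voronoi cell iff $\pm\bs$ are the only shortest vectors of $\bs+2\Lambda$. Expanding $|\bs-2\bx|^2$, we can write this condition as
\begin{equation}\label{eq:crit}
\bx\cdot(\bx-\bs)>0\quad\text{for all } \bx\in\Lambda\setminus\{\bo,\bs\}.
\end{equation}
\end{enumerate}

\subsection{Voronoi's Conjecture}\hspace*{\fill}

\begin{conj}[G.~Voronoi, \cite{Vor}]
Each parallelohedron becomes Voronoi after a suitable choice of the Euclidean metric.
\end{conj}

Voronoi settled the primitive case. R.~Erdahl~\cite{Erd} proved the conjecture for zonotopes, and A.~Garber~\cite{Gar} proved it in dimension five.

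A segment $I$ is {\it free} for a parallelohedron $P$ if $P+I$ is a parallelohedron too; the sum is then called an {\it extension} of $P$. V.~Grishukhin~\cite{Gri04,Gri06} studied when a segment is free and when the extension is Voronoi. A.~Magazinov~\cite{Mag} proved that extensions of Voronoi parallelohedra always satisfy the conjecture. His proof is a simultaneous induction on the dimension for several statements. It involves layers of the tiling, the classification of three-dimensional dual cells, and deformations of the metric.

A shorter argument was proposed by Erdahl and Grishukhin~\cite{EG}. For irreducible $P$ and a free segment parallel to $\be$, it consists in showing that $\bs\cdot\be$ takes only one positive value on $\F$, and then adding a form of rank one to the metric. We follow the same outline. In \cite[Lemma~8]{EG} the first step is deduced from A.~Ordine's theorem~\cite{Ord} that the facets of $P$ are connected through six-belts: it is asserted that two different positive values would then occur in a single belt. However, a chain of belts may pass through facets with $\bs\cdot\be=0$, where the value is lost, and that case is not treated there. Theorem~\ref{thm:gen} below supplies this step and makes belts unnecessary.

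\subsection{Main results}\hspace*{\fill}

\begin{defn}
A polytope is {\it reducible} if it is a direct sum of two polytopes of positive dimension. A pair of hyperplanes $(\Pi_1,\Pi_2)$ is a {\it cross} for a parallelohedron if $\F\subset\Pi_1\cup\Pi_2$.
\end{defn}

We give new proofs of all three main theorems of \cite{Mag} (Theorems~1.8--1.10 there).

\begin{thm}\label{thm:main}
If $I$ is a free segment for a Voronoi parallelohedron $P$, then $P+I$ is Voronoi with respect to some Euclidean metric.
\end{thm}

\begin{thm}\label{thm:cross}
A Voronoi parallelohedron that has a cross is reducible.
\end{thm}

\begin{thm}\label{thm:summands}
Let $(\Pi_1,\Pi_2)$ be a cross for a Voronoi parallelohedron $Q_1\oplus\ldots\oplus Q_k$ with irreducible summands $Q_j$. Then each $\aff Q_j$ is parallel to $\Pi_1$ or to $\Pi_2$.
\end{thm}

The key is proved in Section~\ref{sec:sums}: if $P$ is irreducible and $\ba$ is any facet vector, then $\Lambda$ is generated by $\ba$ and the facet vectors $\bb$ such that $\ba-\bb$ is also a facet vector. In Section~\ref{sec:free} we deduce that the nonzero numbers $\bs\cdot\be$ all divide one another, and Theorem~\ref{thm:main} follows. Section~\ref{sec:cross} contains the remaining two proofs and is not needed for Theorem~\ref{thm:main}. We use no induction on the dimension, no dual cells, and neither Grishukhin's criterion of freeness nor Ordine's criterion of reducibility.

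From now on, $P$ is the Dirichlet--Voronoi cell of a lattice $\Lambda$, and $\F$ is its set of facet vectors.

\section{Sums of facet vectors}\label{sec:sums}

The first lemma is an analogue, for arbitrary lattices, of W.~Tutte's conformal decomposition in regular lattices (see \cite[Lemma~1 and Proposition~2]{DSV}).

\begin{lem}\label{lem:sum}
Every nonzero $\bv\in\Lambda$ is a sum $\bs_1+\ldots+\bs_k$ of facet vectors, not necessarily distinct, with $\bs_i\cdot\bs_j\ge0$ for all $i,j$. In particular,
\begin{equation}\label{eq:part}
\bs_i\cdot\bv\ge|\bs_i|^2\quad\text{for every } i.
\end{equation}
\end{lem}

\begin{proof}
Consider the representations of $\bv$ as a sum of nonzero lattice vectors $\bs_1,\ldots,\bs_k$ with $\sum|\bs_i|^2\le|\bv|^2$. There are finitely many, and the trivial one is among them. Choose one with the least $\sum|\bs_i|^2$ and, subject to this, with the greatest $k$.

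If $\bs_i\cdot\bs_j<0$, we could decrease $\sum|\bs_i|^2$ by replacing these two terms with their sum (or deleting them if the sum is zero). If $\bs_i\notin\F$, then by (\ref{eq:crit}) we have $\bs_i=\bx+\by$ with nonzero $\bx,\by\in\Lambda$ and $\bx\cdot\by\ge0$. Replacing $\bs_i$ with $\bx$ and $\by$ would increase $k$ without increasing $\sum|\bs_i|^2$. Both contradict our choice.
\end{proof}

\begin{defn}
For $\ba\in\F$, let $\Gamma(\ba)$ be the subgroup of $\Lambda$ generated by $\ba$ and all $\bb\in\F$ such that $\ba-\bb\in\F$.
\end{defn}

The three vectors $\ba$, $\bb$, $\ba-\bb$ are not required to come from a belt. Note that each of the listed generators has positive scalar product with $\ba$: for $\bb$, apply (\ref{eq:crit}) with $\bs=\ba-\bb$ and $\bx=\ba$.

\begin{lem}\label{lem:key}
If $\ba,\bb\in\F$ and $\ba\cdot\bb\ne0$, then $\bb\in\Gamma(\ba)$.
\end{lem}

\begin{proof}
Fix $\ba$ and put $\delta(\bx)=\bx\cdot(\bx-\ba)$. Suppose the lemma fails. Since $\F=-\F$, there are vectors $\bb\in\F\setminus\Gamma(\ba)$ with $\ba\cdot\bb>0$. Take one with the least $\delta(\bb)$.

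As $\bb\notin\Gamma(\ba)$, the vector $\ba-\bb$ is neither zero nor a facet vector. So Lemma~\ref{lem:sum} gives $\ba-\bb=\bs_1+\ldots+\bs_k$ with $k\ge2$, and (\ref{eq:part}) reads
\begin{equation}\label{eq:key}
\bs_i\cdot\ba\ge\bs_i\cdot(\bs_i+\bb).
\end{equation}
For $\bs_i=\ba$ or $\bs_i=-\bb$ this inequality would say that $\ba\cdot\bb\le0$. Hence $\bs_i\ne\ba$ and $\bs_i\ne-\bb$, and we may use (\ref{eq:crit}) twice. With $\bs=\ba$, $\bx=\bs_i$ it gives $\delta(\bs_i)>0$. With $\bs=\bb$, $\bx=-\bs_i$ it shows that the right side of (\ref{eq:key}) is positive, so $\bs_i\cdot\ba>0$.

Since all $\bs_i\cdot\bs_j$ are nonnegative,
$$\delta(\bb)=\delta(\ba-\bb)\ge\delta(\bs_1)+\ldots+\delta(\bs_k).$$
There are at least two terms on the right, all positive, so $\delta(\bs_i)<\delta(\bb)$ for every $i$. By the choice of $\bb$, all $\bs_i$ lie in $\Gamma(\ba)$. Then so does $\bb=\ba-\sum\bs_i$, a contradiction.
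\end{proof}

Next we recall M.~Kneser's construction of the orthogonal decomposition of a lattice~\cite{Kne}. Join two facet vectors by an edge if they are not orthogonal, and let $\F_1,\ldots,\F_m$ be the connected components of this graph. Let $\Lambda_i$ be the group generated by $\F_i$, and let $L_i$ be its linear span. The spaces $L_i$ are mutually orthogonal, and $\Lambda=\Lambda_1\oplus\ldots\oplus\Lambda_m$ by Lemma~\ref{lem:sum}. A closest lattice point can therefore be found in each $L_i$ separately, and
\begin{equation}\label{eq:dec}
P=P_1\oplus\ldots\oplus P_m,
\end{equation}
where $P_i$ is the Dirichlet--Voronoi cell of $\Lambda_i$ in $L_i$. In particular, $m=1$ if $P$ is irreducible.

The following statement was suggested by Tutte's path theorem for connected matroids~\cite{Tut}, which is not used in the proof.

\begin{thm}\label{thm:gen}
If $\ba\in\F_i$, then $\Gamma(\ba)=\Lambda_i$.
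\end{thm}

\begin{proof}
The generators of $\Gamma(\ba)$ are not orthogonal to $\ba$, so $\Gamma(\ba)\subseteq\Lambda_i$. For the opposite inclusion it suffices to show that every $\bs\in\F\setminus\Gamma(\ba)$ is orthogonal to $\Gamma(\ba)$, because then no edge of the graph leaves $\F\cap\Gamma(\ba)$.

By Lemma~\ref{lem:key}, $\bs\perp\ba$. If $\bs=\bt+\bt'$ with $\bt,\bt'\in\F$, then one of $\bt,\bt'$ lies outside $\Gamma(\ba)$ and is thus orthogonal to $\ba$. Hence both are orthogonal to $\ba$. This proves that $\Gamma(\bs)\perp\ba$.

Now let $\bb$ be one of the generators of $\Gamma(\ba)$. Since $\bb\cdot\ba>0$, we have $\bb\notin\Gamma(\bs)$. Lemma~\ref{lem:key}, applied to $\bs$ and $\bb$, gives $\bs\perp\bb$.
\end{proof}

\section{Free segments and the metric of an extension}\label{sec:free}

Translating $I$ if necessary, we write $I=[-\frac12\be,\frac12\be]$ with $\be\ne\bo$.

\begin{lem}\label{lem:values}
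If $I$ is free for $P$, then there are positive numbers $c_1,\ldots,c_m$ such that $\bs\cdot\be\in\{0,\pm c_i\}$ for all $\bs\in\F_i$.
\end{lem}

\begin{proof}
Put $\sigma(\bs)=\sgn(\bs\cdot\be)\in\{0,\pm1\}$. If $\bs=\bs(F)$, then the face of $P+I$ with outer normal $\bs$ is $F\pm\frac12\be$ for $\sigma(\bs)=\pm1$, and is $F+I$ for $\sigma(\bs)=0$. In all cases it is a facet with center $\frac12(\bs+\sigma(\bs)\be)$. By property~1,
\begin{equation}\label{eq:lift}
\bs+\sigma(\bs)\be\in\Lambda(P+I)\quad\text{for all }\bs\in\F.
\end{equation}
On the other hand, $\be\notin\Lambda(P+I)$, because $P+I$ and $P+I+\be$ both contain $P+\frac12\be$ and so cannot be two different tiles.

Let $\ba\in\F_i$ satisfy $\ba\cdot\be>0$, and let $\ba=\bb+\bc$ with $\bb,\bc\in\F$. By (\ref{eq:lift}),
$$\bigl(\sigma(\bb)+\sigma(\bc)-1\bigr)\be\in\Lambda(P+I).$$
At least one of $\sigma(\bb)$, $\sigma(\bc)$ equals $1$. The other is then the coefficient of $\be$ in this formula, so it must be $0$. Thus $\bb\cdot\be\in\{0,\ba\cdot\be\}$.

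By Theorem~\ref{thm:gen}, it follows that $\bv\cdot\be$ is an integer multiple of $\ba\cdot\be$ for every $\bv\in\Lambda_i$. Consequently, any two positive values of $\bs\cdot\be$ on $\F_i=-\F_i$ divide each other, and so they coincide. Let $c_i$ be this common value, or put $c_i=1$ if $\F_i\perp\be$.
\end{proof}

The next lemma is known; see \cite[Theorem~1]{EG}, where it is credited to Grishukhin. We give a proof that does not examine the faces of $P+I$.

\begin{lem}\label{lem:metric}
If $\bs\cdot\be\in\{0,\pm1\}$ for all $\bs\in\F$, then $P+I$ is Voronoi with respect to some Euclidean metric.
\end{lem}

\begin{proof}
Define a positive definite symmetric operator by $M\bv=\bv+(\bv\cdot\be)\be$. In the scalar product $\bx\cdot M^{-1}\by$, the Dirichlet--Voronoi cell of the lattice $M\Lambda$ is
$$R=\{\bx: 2\,\bx\cdot\bv\le|\bv|^2+(\bv\cdot\be)^2\ \text{ for all }\bv\in\Lambda\}.$$
We show that $P+I=R$. Since $\F$ generates $\Lambda$, the numbers $\bv\cdot\be$ are integers. Hence $|\bv\cdot\be|\le(\bv\cdot\be)^2$, which gives $P+I\subseteq R$.

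Conversely, let $\bx\in R$ and put $\mu(\bv)=|\bv|^2-2\,\bx\cdot\bv$. Then
\begin{equation}\label{eq:mu}
\mu(\bv)\ge-(\bv\cdot\be)^2\quad\text{for all }\bv\in\Lambda.
\end{equation}
We need $t\in[-1,1]$ such that $\bx-\frac t2\be\in P$, that is, $\mu(\bs)+t\,(\bs\cdot\be)\ge0$ for all $\bs\in\F$. For $\bs\perp\be$ this holds by (\ref{eq:mu}). The remaining conditions are
$$-\mu(\ba)\le t\le\mu(\bb)\quad\text{for all } \ba,\bb\in\F \text{ with } \ba\cdot\be=1,\ \bb\cdot\be=-1.$$
Such a $t$ exists if no lower bound exceeds an upper bound. By (\ref{eq:mu}), $-\mu(\ba)\le1$ and $-1\le\mu(\bb)$, so we only have to check that $\mu(\ba)+\mu(\bb)\ge0$.

Decompose $\ba-\bb$ by Lemma~\ref{lem:sum}. As $(\ba-\bb)\cdot\be=2$, some summand $\bs$ has $\bs\cdot\be=1$. Then $\ba-\bs$ and $\bb+\bs$ are orthogonal to $\be$, and
$$\mu(\ba)+\mu(\bb)=\mu(\ba-\bs)+\mu(\bb+\bs)+2\,\bs\cdot(\ba-\bb-\bs).$$
The first two terms on the right are nonnegative by (\ref{eq:mu}), and the third is nonnegative by (\ref{eq:part}).
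\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the numbers $c_i$ from Lemma~\ref{lem:values}. Divide the scalar product on each $L_i$ by $c_i$, keeping the spaces $L_i$ mutually orthogonal. This changes none of the cells $P_i$. By (\ref{eq:dec}), $P$ remains the Dirichlet--Voronoi cell of $\Lambda$, and it has the same facet vectors. In the new scalar product, $\bs\cdot\be\in\{0,\pm1\}$ for all $\bs\in\F$, so Lemma~\ref{lem:metric} applies.
\end{proof}

\section{Voronoi parallelohedra with crosses are reducible}\label{sec:cross}

\begin{lem}\label{lem:cross}
If $(\Pi_1,\Pi_2)$ is a cross for $P$, then each $L_i$ lies in $\Pi_1$ or in $\Pi_2$.
\end{lem}

\begin{proof}
Suppose $L_i\not\subseteq\Pi_1$ and choose $\ba\in\F_i\setminus\Pi_1$. Then $\ba\in\Pi_2$. If $\ba=\bb+\bc$ with $\bb,\bc\in\F$, then one of $\bb,\bc$ lies outside $\Pi_1$, hence in $\Pi_2$, and so both lie in $\Pi_2$. By Theorem~\ref{thm:gen}, $\Lambda_i=\Gamma(\ba)\subset\Pi_2$.
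\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
By Lemma~\ref{lem:cross}, no $L_i$ is the whole space. Hence $m\ge2$ in (\ref{eq:dec}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:summands}]
Let $P=Q_1\oplus\ldots\oplus Q_k$. We may assume that each $Q_j$ has positive dimension and is centered at the origin, so that $q_j=\aff Q_j$ is a linear space. By Lemma~\ref{lem:cross}, it is enough to show that each $q_j$ is one of the $L_i$.

A facet of $P$ is the sum of a facet of some $Q_j$ and of all $Q_l$ with $l\ne j$. Its center lies in $q_j$, and its normal is orthogonal to the other $q_l$. So its facet vector has both these properties. It follows that each $\F_i$ is contained in a single $q_j$, and that $q_j$ is the sum of the spaces $L_i$ it contains. Then $Q_j=P\cap q_j$ is the direct sum of the corresponding $P_i$. Since $Q_j$ is irreducible, there is only one of them.
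\end{proof}

Finally, we recover \cite[Theorem~4.4]{Mag}, on which the induction in that paper was built.

\begin{cor}
An irreducible Voronoi parallelohedron has free segments in only finitely many directions. In particular, if all segments parallel to some two-dimensional plane are free for $P$, then $P$ is reducible.
\end{cor}

\begin{proof}
For irreducible $P$ we have $m=1$. By Lemma~\ref{lem:values}, each free segment is parallel to a vector whose scalar products with all facet vectors lie in $\{0,\pm1\}$. There are finitely many such vectors, because $\F$ spans $\mathbb E^d$.
\end{proof}

\end{document}
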